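\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Inverse of Infinite Hankel Moment Matrices\\ via Sums over Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal H$ be the Hankel matrix of a symmetric indeterminate moment problem and let $\mathcal A$ be the matrix of Taylor coefficients of its reproducing kernel. Berg and Szwarc estimated the entries of both matrices. They deduced that $\mathcal A\mathcal H=\mathcal I$, with absolutely convergent series, when the recurrence coefficients increase geometrically or like a sufficiently high power. We give a short proof of their two main theorems with the same constants. Both matrices are governed by one explicit sum over partitions, and this sum is at most a product of geometric series. A separate elementary argument replaces their numerically computed exponent $1.68746$ by the optimal threshold $3/2$.

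\medskip\noindent
\emph{Mathematics Subject Classification:} 42C05; 44A60; 47B36; 05A17.
\end{abstract}

\section{Introduction and summary of results}

Let $\mu$ be a symmetric probability measure on $\mathbb R$ with infinite support and finite moments $s_n=\int x^n\dd\mu(x)$. Its orthonormal polynomials $P_n(x)=\sum_k b_{k,n}x^k$ are generated from $P_0=1$ by
\begin{gather}\label{eq:rec}
xP_n(x)=b_nP_{n+1}(x)+b_{n-1}P_{n-1}(x),\qquad n\ge0.
\end{gather}
Here $b_n>0$ for $n\ge0$, and by Favard's theorem every positive sequence occurs. We put $b_n=0$ and $P_n=0$ for $n<0$.

The moment problem is indeterminate if and only if $\sum_n|P_n({\rm i})|^2<\infty$, and then the series
\begin{gather*}
\sum_{n=0}^\infty P_n(z)P_n(w)=\sum_{k,l=0}^\infty a_{k,l}z^kw^l
\end{gather*}
converges locally uniformly on $\mathbb C^2$, see \cite[Chapters 1 and 2]{Ak}. In particular $a_{k,l}=\sum_nb_{k,n}b_{l,n}$. Berg and Szwarc showed in \cite{BS1} that $\mathcal A=\{a_{k,l}\}$ inverts $\mathcal H=\{s_{k+l}\}$ for the Stieltjes--Wigert moments, and in \cite{BS2} they obtained general criteria. These rest on the quantities
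\begin{gather*}
c_k:=\Big(\sum_{n=k}^\infty b_{k,n}^2\Big)^{1/2},\qquad U_n:=\frac{s_{2n}}{h_n^2},\qquad V_n:=h_nc_n,\qquad\text{where}\quad h_n:=b_0b_1\cdots b_{n-1}.
\end{gather*}
Empty products are $1$. We allow $c_k=\infty$ a priori; in the indeterminate case $c_k=\sqrt{a_{k,k}}$.

\begin{defn}[\cite{BS2}]
For an indeterminate moment problem, property (aci) means that $\sum_la_{k,l}s_{l+j}$ converges absolutely to $\delta_{k,j}$ for all $k,j\ge0$. Property (cs*) means that $\sum_lc_l|s_{l+j}|<\infty$ for all $j\ge0$.
\end{defn}

Property (cs*) implies (aci), see Remark~\ref{rem:aci}. The two main results of \cite{BS2} are the following.

\begin{thm}[{\cite[Theorem 1.9]{BS2}}]\label{thm:A}
Suppose that $b_{n-1}/b_n\le q<1$ for all large $n$. Then the moment problem is indeterminate, and
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the sequences $(U_n)$, $(V_n)$ and $\big(c_n\sqrt{s_{2n}}\big)$ are bounded,
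\item[$(ii)$] the problem has property {\rm (cs*)}.
\end{enumerate}
\end{thm}

The second result involves the functions
\begin{gather*}
u(\alpha):=\max_{2^{-1/\alpha}\le x\le1}(1+x)\int_x^1\frac{L_\alpha(y)}{(1+y)^2}\dd y,\qquad L_\alpha(y):=\log\frac{y^\alpha}{1-y^\alpha},\qquad\alpha>0,\\
v(\alpha):=-\int_1^\infty\log\big(1-x^{-\alpha}\big)\dd x,\qquad \kappa(\alpha):=4^{-\alpha}\e^{2u(\alpha)+v(\alpha)},\qquad\alpha>1,
\end{gather*}
with the end-point values $u(0)=v(1)=\infty$ and $u(\infty)=v(\infty)=\kappa(\infty)=0$. The function $\kappa$ is called $k$ in \cite{BS2}.

\begin{thm}[{\cite[Theorem 1.10]{BS2}}]\label{thm:B}
Suppose that $b_{n-1}/b_n\le\e^{-f(n)}$ with $f(n)>0$ for all large $n$, and put $\alpha:=\liminf_n nf(n)\in[0,\infty]$. Then
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\limsup_nU_n^{1/n}\le\e^{2u(\alpha)}$,
\item[$(ii)$] $\limsup_nV_n^{1/n}\le\e^{v(\alpha)/2}$ if $\alpha\ge1$,
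\item[$(iii)$] the problem is indeterminate if $\alpha>1$, and it has property {\rm (cs*)} if $\kappa(\alpha)<1$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:product}, from Lemmas~\ref{lem:formulas} and~\ref{lem:comparison} and the estimates of Section~\ref{sec:estimates}.

The only earlier proof we know of is that of \cite[Sections 3--5]{BS2}, where $U_n$ and $V_n$ are treated separately. Each is attached to an array with its own recurrence, and majorants for each array are verified by induction, once for geometric and once for log-concave growth. Initial terms are removed by modifying and shifting the Jacobi matrix. The functions $u$ and $v$ then come from an analysis of accumulation points and from a block decomposition of a series.

Our proof starts from exact formulas for $U_n$ and $V_n$ in terms of one and the same sum over partitions. The formulas show at once that it is enough to treat $b_n=\theta^{-n}$ and $b_n=(n+1)^\beta$. A single summation of geometric series, inequality \eqref{eq:euler}, replaces all the inductions, and $u$ and $v$ come from comparing monotone sums with integrals.

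In \cite{BS2} part $(iii)$ is supplemented by a Maple evaluation showing that $\kappa(\alpha)<1$ for $\alpha\ge1.68746$, so that (cs*) holds in that range. We do not repeat this evaluation, because the next result gives (cs*) in a larger range without numerical work.

\begin{thm}\label{thm:C}
In the situation of Theorem~{\rm\ref{thm:B}}, property {\rm (cs*)} holds whenever $\alpha>3/2$.
\end{thm}

This is proved in Section~\ref{sec:power}, on which the other sections do not depend. For $b_n$ proportional to $(n+1)^\alpha$, which is the essential case, it was obtained in \cite[Theorem~7.4]{BS2} from Valent's explicit solution of a cubic birth-and-death process. Our argument needs only the recurrence relation. The number $3/2$ cannot be lowered, by \cite[Theorem~7.3]{BS2}.

No result of \cite{BS2} is used in the proofs, but several ideas are taken from there: the quantities $U_n$, $V_n$, the identity \eqref{eq:cs}, and comparison through the quotients $b_{n-1}/b_n$. The bounds in Proposition~\ref{prop:main} are close relatives of \cite[Proposition~3.8 and Theorem~4.8]{BS2}. The path expansions behind Lemma~\ref{lem:formulas} belong to the theory of Flajolet \cite{Fl} and Viennot \cite[Chapters I and III]{Vi}. The summation in \eqref{eq:euler} is the classical derivation of Euler's product for partitions with at most $k$ parts, cf.~\cite[Chapter~1]{An}. In Section~\ref{sec:power} we compare $P_n$ with products of characteristic roots of \eqref{eq:rec}, a standard device in asymptotics, cf.~\cite{VG}. The growth rate in the upper bound found there agrees with the type computed by Bochkov \cite{Bo}.

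\section{Preliminaries}\label{sec:prelim}

For integers $m_1,\dots,m_k\ge0$ define the following sum over integers $\lambda_i$:
\begin{gather*}
S(m_1,\dots,m_k):=\sum_{\lambda_1\ge\dots\ge\lambda_k\ge0}\ \prod_{i=1}^k\left(\frac{b_{m_i-\lambda_i}}{b_{m_i}}\right)^2.
\end{gather*}
The terms with $\lambda_1>m_1$ vanish, and $S=1$ for $k=0$.

\begin{lem}\label{lem:formulas}
For every positive sequence $(b_n)$ and every $n\ge0$,
\begin{gather}
U_n=\sum_{\substack{m+k=n\\0\le k\le m}}\left(S(m-1,m-2,\dots,m-k)\prod_{i=1}^k\frac{b_{m-i}}{b_{m+i-1}}\right)^2,\label{eq:U}\\
V_n^2=\sum_{k=0}^\infty\left(S(n,n+2,\dots,n+2k-2)\prod_{i=1}^k\frac{b_{n+2i-2}}{b_{n+2i-1}}\right)^2.\label{eq:V}
\end{gather}
\end{lem}

\begin{proof}
The monic polynomials $p_j=h_jP_j$ satisfy $xp_j=p_{j+1}+b_{j-1}^2p_{j-1}$. Apply this rule $n=m+k$ times, starting with $p_0=1$. The coefficient of $p_{m-k}$ in $x^n$ becomes a sum over the walks from $0$ with $m$ steps up and $k$ steps down, where a step down to level $j$ contributes the factor $b_j^2$. Walks which reach level $-1$ thus contribute $0$.

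Let $\lambda_i$ be the number of up-steps after the $i$th down-step. The walks correspond bijectively to the sequences $m\ge\lambda_1\ge\dots\ge\lambda_k\ge0$, and the $i$th down-step ends at level $m-i-\lambda_i$. Hence the coefficient equals $S(m-1,\dots,m-k)\prod_ib_{m-i}^2$. Multiplying by $h_{m-k}/h_n=\prod_i(b_{m-i}b_{m+i-1})^{-1}$ we get the coefficient of $P_{m-k}$ in $x^n/h_n$, and \eqref{eq:U} is Parseval's identity.

Next read the recurrence as $p_1=xp_0$, $p_{j+2}=xp_{j+1}-b_j^2p_j$. It expresses $p_N$ as a sum over the walks from $0$ to $N$ with short steps $j\to j+1$, contributing the factor $x$, and long steps $j\to j+2$, contributing the factor $-b_j^2$. The power $x^n$ comes from $n$ short and $k$ long steps, where $N=n+2k$. If $\lambda_i$ short steps come after the $i$th long step, the latter starts at $n+2i-2-\lambda_i$. Hence the coefficient of $x^n$ in $p_{n+2k}$ equals $(-1)^kS(n,\dots,n+2k-2)\prod_ib_{n+2i-2}^2$. Multiplying by $h_n/h_{n+2k}$ we get $h_nb_{n,n+2k}$, and summing the squares gives \eqref{eq:V}.
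\end{proof}

The odd moments are zero, so (cs*) amounts to $\sum_{n\ge j}c_{2n-j}s_{2n}<\infty$ for each $j\ge0$. By the definition of $U_n$ and $V_n$,
\begin{gather}\label{eq:cs}
c_{2n-j}s_{2n}=h_jU_nV_{2n-j}\prod_{i=j}^{n-1}\frac{b_i}{b_{i+n-j}},\qquad n\ge j.
\end{gather}
Quantities belonging to a second positive sequence $(\tilde b_n)$ will carry a tilde.

\begin{lem}\label{lem:comparison}
Suppose that $b_n/\tilde b_n$ is eventually increasing and tends to infinity. Then there are constants $C$, $C_j$, independent of $n$, such that
\begin{gather*}
U_n\le C\tilde U_n,\qquad V_n\le C\tilde V_n,\qquad c_{2n-j}s_{2n}\le C_j\tilde c_{2n-j}\tilde s_{2n}\quad(n\ge j).
\end{gather*}
This applies with $\tilde b_n=\theta^{-n}$, $q<\theta<1$, in Theorem~{\rm\ref{thm:A}}, and with $\tilde b_n=(n+1)^\beta$, $0<\beta<\alpha$, in Theorem~{\rm\ref{thm:B}}.
\end{lem}

\begin{proof}
Put $r_l=b_l/\tilde b_l$ and $M_l=\max(r_0,\dots,r_l)/r_l\ge1$. Then $M_l=1$ for large $l$, so $M=\prod_lM_l$ is finite, and
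\begin{gather*}
b_i/b_l\le M_l\,\tilde b_i/\tilde b_l,\qquad i\le l.
\end{gather*}
Each bracket in \eqref{eq:U} and \eqref{eq:V} is a sum of products of such quotients, and within a product no index $l$ occurs in more than two denominators. So each bracket is at most $M^2$ times its counterpart for $(\tilde b_n)$. The same holds for the product in \eqref{eq:cs}, and the three inequalities follow.

In Theorem~\ref{thm:A} we have $r_n/r_{n-1}\ge\theta/q>1$ for large $n$. In Theorem~\ref{thm:B} choose $\gamma\in(\beta,\alpha)$; then $r_n/r_{n-1}\ge\e^{(\gamma-\beta)/n}$ for large $n$. In both cases $r_n$ eventually increases to infinity.
\end{proof}

\section{Estimates of $U_n$ and $V_n$ via partitions}\label{sec:estimates}

The sequences $\theta^{-n}$ and $(n+1)^\beta$ are strictly increasing and log-concave, so one estimate covers both.

\begin{prop}\label{prop:main}
Suppose that the quotients $q_j:=b_j/b_{j+1}$ satisfy $q_j\le q_{j+1}<1$ for $j\ge0$. Then
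\begin{gather}
U_n\le\sum_{\substack{m+k=n\\0\le k\le m}}\ \prod_{i=1}^k\left(\frac{b_{m-i}/b_{m+i-1}}{1-b_{m-i}/b_{m+i}}\right)^2,\label{eq:Ubound}\\
V_n^2\le\left(\sum_{k=0}^\infty\frac{b_n}{b_{n+2k}}\right)\prod_{i=1}^\infty\left(1-\frac{b_n}{b_{n+2i}}\right)^{-2}.\label{eq:Vbound}
\end{gather}
\end{prop}

\begin{proof}
We have $b_{j-\lambda}/b_j\le q_j^\lambda$ for $j,\lambda\ge0$. The differences $d_i=\lambda_i-\lambda_{i+1}$, where $\lambda_{k+1}=0$, run independently through the non-negative integers. Therefore
\begin{gather}\label{eq:euler}
S(m_1,\dots,m_k)\le\sum_{d_1,\dots,d_k\ge0}\ \prod_{i=1}^k(q_{m_1}\cdots q_{m_i})^{2d_i}=\prod_{i=1}^k\frac1{1-(q_{m_1}\cdots q_{m_i})^2}.
\end{gather}
Insert this in \eqref{eq:U} and \eqref{eq:V}. Since $(q_j)$ is non-decreasing,
\begin{gather*}
(q_{m-1}q_{m-2}\cdots q_{m-i})^2\le q_{m-i}q_{m-i+1}\cdots q_{m+i-1}=b_{m-i}/b_{m+i},\\
(q_nq_{n+2}\cdots q_{n+2i-2})^2\le q_nq_{n+1}\cdots q_{n+2i-1}=b_n/b_{n+2i}.
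\end{gather*}
The first line gives \eqref{eq:Ubound}. The second gives \eqref{eq:Vbound}, because for $i=k$ it also bounds the square of the product in \eqref{eq:V}.
\end{proof}

For geometric sequences we can read off the following.

\begin{cor}\label{cor:geom}
Let $b_n=\theta^{-n}$, $0<\theta<1$, and $E=\prod_{i\ge1}(1-\theta^{2i})^{-2}$. Then $U_n\le E\sum_{k\ge0}\theta^{2k^2}$ and $V_n^2\le E/(1-\theta^2)$ for all $n$.
\end{cor}

\begin{cor}\label{cor:power}
Let $b_n=(n+1)^\beta$. Then for all $n$
\begin{gather*}
U_n\le4^\beta(n+1)\,\e^{2(n+1)u(\beta)}\quad\text{if }\beta>0,\qquad
V_n^2\le\left(1+\frac{n+1}{2(\beta-1)}\right)\e^{(n+1)v(\beta)}\quad\text{if }\beta>1.
\end{gather*}
\end{cor}

\begin{proof}
The function $L_\beta$ is increasing on $(0,1)$ and changes sign at $2^{-1/\beta}$. Hence the maximum defining $u(\beta)$ is unchanged if it is taken over $0\le x\le1$.

Fix $m$, $k$ as in \eqref{eq:Ubound} and put $y(t)=(m+1-t)/(m+1+t)$. Then $b_{m-i}/b_{m+i}=y(i)^\beta$, so
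\begin{gather*}
\prod_{i=1}^k\frac{b_{m-i}/b_{m+i-1}}{1-b_{m-i}/b_{m+i}}=\frac{b_n}{b_m}\exp\sum_{i=1}^kL_\beta(y(i)),
\end{gather*}
where $b_n/b_m\le2^\beta$. As $L_\beta(y(t))$ decreases in $t$ and $2(m+1)=(n+1)(1+y(k))$, we get
\begin{gather*}
\sum_{i=1}^kL_\beta(y(i))\le\int_0^kL_\beta(y(t))\dd t=2(m+1)\int_{y(k)}^1\frac{L_\beta(y)}{(1+y)^2}\dd y\le(n+1)u(\beta).
\end{gather*}
There are at most $n+1$ terms in \eqref{eq:Ubound}, and the first estimate follows.

In \eqref{eq:Vbound} we have $b_n/b_{n+2i}=(1+i\delta)^{-\beta}$ with $\delta=2/(n+1)$. The second estimate follows from $\sum_{i\ge1}F(1+i\delta)\le\delta^{-1}\int_1^\infty F(x)\dd x$, applied to the positive decreasing functions $F(x)=x^{-\beta}$ and $F(x)=-\log(1-x^{-\beta})$.
\end{proof}

\section{Absolute convergence of the matrix product $\mathcal A\mathcal H$}\label{sec:product}

We first check indeterminacy. In Theorem~\ref{thm:A}, and in Theorem~\ref{thm:B} with $\alpha>1$, Lemma~\ref{lem:comparison} and the two corollaries show that $V_n$ is finite and grows at most exponentially. Since $b_n\to\infty$, we have $\sum_kc_k=\sum_kV_k/h_k<\infty$. Minkowski's inequality gives $\big(\sum_n|P_n({\rm i})|^2\big)^{1/2}\le\sum_kc_k$, so the problem is indeterminate.

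\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:comparison} we may take $b_n=\theta^{-n}$. Corollary~\ref{cor:geom} bounds $U_n$, $V_n$ and $c_n\sqrt{s_{2n}}=V_n\sqrt{U_n}$. The product in \eqref{eq:cs} equals $\theta^{(n-j)^2}$, so (cs*) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There is nothing to prove in $(i)$ for $\alpha=0$ or in $(ii)$ for $\alpha=1$. Otherwise Lemma~\ref{lem:comparison} and Corollary~\ref{cor:power} give $(i)$ and $(ii)$ with $\alpha$ replaced by any $\beta$ in $(0,\alpha)$ and $(1,\alpha)$ respectively. Let $\beta\uparrow\alpha$. By dominated convergence $v(\beta)\to v(\alpha)$. Likewise $u(\beta)\to u(\alpha)$, because $L_\beta$ is integrable and decreases with $\beta$, while $|u(\beta)-u(\alpha)|$ is at most $2\int_0^1(L_\beta-L_\alpha)$ for $\alpha<\infty$ and at most $2\int_0^1\max(L_\beta,0)$ for $\alpha=\infty$. This proves $(i)$ and $(ii)$.

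If $\kappa(\alpha)<1$, we can therefore choose $\beta\in(1,\alpha)$ with $\kappa(\beta)<1$, and by Lemma~\ref{lem:comparison} we may take $b_n=(n+1)^\beta$. The product in \eqref{eq:cs} is then $\big(n!^2/(j!\,(2n-j)!)\big)^\beta$, whose $n$th root tends to $4^{-\beta}$. By Corollary~\ref{cor:power},
\begin{gather*}
\limsup_{n\to\infty}(c_{2n-j}s_{2n})^{1/n}\le4^{-\beta}\e^{2u(\beta)+v(\beta)}=\kappa(\beta)<1,
\end{gather*}
and (cs*) follows.
\end{proof}

\begin{rem}\label{rem:aci}
For completeness we recall why (cs*) implies (aci), cf.~\cite[Lemma~2.1]{BS2}. By the Cauchy--Schwarz inequality $\sum_{l,n}|b_{k,n}b_{l,n}s_{l+j}|\le c_k\sum_lc_l|s_{l+j}|<\infty$. We may thus sum over $l$ first and get $\sum_la_{k,l}s_{l+j}=\sum_nb_{k,n}\int x^jP_n\dd\mu$. This is the coefficient of $x^k$ in the orthogonal expansion of $x^j$, namely $\delta_{k,j}$.
\end{rem}

\section{The case $b_n=(n+1)^\beta$ and the threshold $3/2$}\label{sec:power}

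Let $b_n=(n+1)^\beta$ with $\beta>1$, so that $n^\beta P_n=xP_{n-1}-(n-1)^\beta P_{n-2}$ for $n\ge1$. We shall compare the decay of $\mu$ with the growth of $\Phi(x):=\sum_kc_kx^k$. Put $\rho=1/\beta$ and
\begin{gather*}
\sigma:=\int_0^1\arcosh\big(t^{-\beta}\big)\dd t=\int_0^\infty\frac{{\rm d}s}{\cosh^\rho s}=\frac12B\Big(\frac\rho2,\frac12\Big),\\
\tau:=\int_0^\infty\arsinh\big(t^{-\beta}\big)\dd t=\int_0^\infty\frac{{\rm d}s}{\sinh^\rho s}=\frac12B\Big(\frac\rho2,\frac{1-\rho}2\Big).
\end{gather*}
In each line the two integrals measure the same area, and the beta function appears on taking $\cosh^{-2}s$ as a new variable. By the reflection formula
\begin{gather}\label{eq:cos}
\frac\sigma\tau=\frac{\pi}{\Gamma\big(\frac{1+\rho}2\big)\Gamma\big(\frac{1-\rho}2\big)}=\cos\frac\pi{2\beta}.
\end{gather}

\begin{lem}\label{lem:growth}
Let $x_m=2m^\beta$. As the integer $m$ tends to infinity,
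\begin{gather*}
\mu\{|x|\ge x_m\}\le\e^{-2\sigma m+o(m)},\qquad\Phi(x_m)\le\e^{\tau m+o(m)}.
\end{gather*}
\end{lem}

\begin{proof}
Let $x\ge x_m$ and $\varphi_n=\arcosh\big((m/n)^\beta\big)$ for $1\le n\le m$. We claim that $P_n(x)\ge\e^{\varphi_n}P_{n-1}(x)>0$. This is clear for $n=1$, and since $\varphi_n\le\varphi_{n-1}$ the induction step is
\begin{gather*}
P_n(x)/P_{n-1}(x)\ge2\cosh\varphi_n-\e^{-\varphi_{n-1}}\ge\e^{\varphi_n}.
\end{gather*}
By parity $|P_m(x)|\ge\exp(\varphi_1+\dots+\varphi_m)$ for $|x|\ge x_m$. The exponent is $m$ times a Riemann sum of a monotone integrable function, and equals $\sigma m+o(m)$. As $\int P_m^2\dd\mu=1$, the first estimate follows.

The numbers $y_n=\sum_k|b_{k,n}|x_m^k$ satisfy $y_0=1$ and $n^\beta y_n\le x_my_{n-1}+(n-1)^\beta y_{n-2}$. Put
\begin{gather*}
\psi_n=\arsinh\frac{m^\beta}{(n-1/2)^\beta},\qquad z_n=\frac{\exp(\psi_1+\dots+\psi_n)}{(n+1)^{\beta/2}},\qquad w_n=\Big(\frac n{n+1}\Big)^{\beta/2}.
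\end{gather*}
Since $\psi_n$ decreases, $w_n$ increases and $(n+1)(n-1/2)^2\le n^3$, we have for $n\ge1$
\begin{gather*}
\frac{n^\beta z_n-(n-1)^\beta z_{n-2}}{n^\beta z_{n-1}}=w_n\e^{\psi_n}-w_{n-1}\e^{-\psi_{n-1}}\ge2w_n\sinh\psi_n\ge\frac{x_m}{n^\beta},
\end{gather*}
where the subtracted terms are absent for $n=1$. As $z_0=1$, induction gives $y_n\le z_n$. Moreover $\sum_{n\ge1}\psi_n\le\psi_1+\tau m$ and $\psi_1=O(\log m)$. Hence, uniformly in $k$,
\begin{gather*}
c_k^2x_m^{2k}\le\sum_{n=0}^\infty y_n^2\le\e^{2\psi_1+2\tau m}\sum_{n=0}^\infty(n+1)^{-\beta}=\e^{2\tau m+o(m)}.
\end{gather*}
Finally $x_{m-1}\le(1-1/m)x_m$, so $\Phi(x_{m-1})\le m\sup_kc_kx_m^k$, which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:comparison} we may take $b_n=(n+1)^\beta$ with $3/2<\beta<\alpha$. For $j\ge0$,
\begin{gather*}
\sum_{l=0}^\infty c_l|s_{l+j}|\le\int|x|^j\Phi(|x|)\dd\mu(x)\le\sum_{m=0}^\infty x_{m+1}^j\Phi(x_{m+1})\,\mu\{|x|\ge x_m\}.
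\end{gather*}
By Lemma~\ref{lem:growth} the $m$th term is at most $\e^{(\tau-2\sigma)m+o(m)}$. Since $\beta>3/2$, equation \eqref{eq:cos} gives $2\sigma>\tau$, and the series converges.
\end{proof}

\end{document}
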